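\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\G{\Gamma}
\def\La{\Lambda}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\fg{\mathfrak g}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\fr{\mathfrak r}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the instability of nondiscrete\\ free subgroups in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
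Answering a question of \'E.~Ghys, A.~Glutsyuk proved that a finitely generated nondiscrete free subgroup of a Lie group can be made non-free by moving its generators as little as one wishes. We give a short self-contained proof, for all Lie groups and all ranks at least two. We study the group of limits of word maps near the given representation. A contraction argument and a dimension count show that one of these limits is a submersion taking the value $1$. The inverse function theorem then produces the relations.
\end{abstract}

\tableofcontents

\section{Introduction and the plan of the paper}

\subsection{Main result. Plan of the paper}

Let $\G$ be the free group on $\gamma_1,\dots,\gamma_M$, where $2\leq M<\infty$, and let $G$ be a real Lie group with identity component $G_0$. A representation $\G\to G$ is the same thing as a point of $G^M$, and we topologize representations accordingly. If $G$ is connected and non-solvable, then the non-injective representations have measure zero \cite{E}. \'E.~Ghys asked whether they nevertheless accumulate at every injective nondiscrete one.

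\begin{definition}
We call $\rho:\G\to G$ {\it nondiscrete} if the subgroup $\rho(\G)$ is not discrete, and {\it dense} if $\overline{\rho(\G)}=G$.
\end{definition}

Our purpose is to give a simple proof of Glutsyuk's answer, together with its addendum.

\begin{theorem}[Glutsyuk \cite{Gl}]\label{main}
Let $G$ be any Lie group of positive dimension, and let $\rho:\G\to G$ be injective and nondiscrete. Then some sequence of non-injective representations $\G\to G$ converges to $\rho$.
\end{theorem}

\noindent{\bf Addendum to Theorem \ref{main}.} {\it One can require moreover that no representation in this sequence has free image.}

\medskip

Both statements are deduced in Section 4, by elementary algebra, from the next one.

\begin{theorem}\label{ss}
Let $\fg\neq0$ be a real semisimple Lie algebra, $G$ an open subgroup of $\Aut(\fg)$, and $\rho:\G\to G$ a dense representation. Then every neighborhood of $\rho$ contains a representation whose image has a nontrivial element of finite order.
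\end{theorem}

Theorem \ref{ss} is proved in Section 3. We regard words as holomorphic functions of the generators on a small ball around $\rho$, and take the closure $\La$ of this group of functions. There are three steps.
\begin{enumerate}
\item The values at $\rho$ of a compact subset of $\La$ fill a neighborhood of $1\in G$ (Lemma \ref{lift}). The reason is that a product of commutators contracts distances near $1$ and still covers a neighborhood of $1$.
\item If an infinitesimal deformation of $\rho$ is killed by the differentials of all the functions in $\La$ equal to $1$ at $\rho$, then it is an infinitesimal conjugation (Lemma \ref{kernel}).
\item Among the latter functions, one of maximal rank is a submersion (Lemma \ref{rank}).
\end{enumerate}
Section 2 contains three classical facts on semisimple groups, with proofs. Beyond these we need only textbook Lie theory (see \cite{Kn}), Montel's theorem, the inverse function theorem, and the fact that nontrivial elements of a free group have cyclic centralizers.

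\subsection{Historical remarks and sources of the argument}

For $PSL_2(\cc)$, Theorem \ref{main} is a consequence of D.~Sullivan's theorem on structural stability \cite{S}. T.~Gelander \cite{Ge} studied deformations of free subgroups of compact Lie groups. A relative version for certain two-generator groups of hyperbolic isometries appears in \cite{KKLOT}.

The only proof of the general case that we know is the original one \cite[Sections 2 and 4--6]{Gl}. It constructs a local diffeomorphism explicitly, as a rescaled limit of products of powers of iterated commutators. This requires a normal form of Poincar\'e--Dulac type, a choice of words with independent eigenvalues, and separate treatments of groups with and without proximal elements, the latter involving root systems. None of this is used below, and we do not need character varieties or a reduction to the case of irreducible adjoint representation. On the other hand, our argument is qualitative. It does not give the bound on the lengths of relations, which is a separate theorem in \cite{Gl}.

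Several ingredients have earlier sources.
\begin{itemize}
\item Lemma \ref{lift} is a qualitative form of Glutsyuk's approximation with bounded derivatives \cite[Sections 7 and 8]{Gl}. He proves it by the Solovay--Kitaev method (see \cite{DN}), also using complexification, and applies it to estimate the approximation rate once the construction above is in place. Our main observation is that such a lemma makes that construction unnecessary.
\item Our proof of Lemma \ref{lift} combines an argument on products of commutators going back to B.~L.~van der Waerden \cite{vdW} with the covering argument familiar from iterated function systems \cite{H} and blenders \cite{BD}.
\item The description of deformations by cocycles is due to A.~Weil \cite{W}. The idea of extending a cocycle from $\G$ to $G$, where it must be a coboundary, is taken from \cite[Subsections 2.4 and 4.3]{Gl}. The passage to the semisimple part, and the use of a limit of full rank to produce relations, also follow \cite{Gl}.
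\item Claim 1 in the proof of Lemma \ref{rank} is a standard device for spaces of matrices of bounded rank; see H.~Flanders \cite{F}.
\end{itemize}

\section{Preliminaries}

In Sections 2 and 3, $\fg$ is a real semisimple Lie algebra of dimension $n>0$, and $G$ is an open subgroup of $\Aut(\fg)$. Thus $G$ is a closed subgroup of $GL_n(\rr)$, possibly disconnected. All derivations of $\fg$ are inner and its center is trivial. So we may identify $\fg$ with the Lie algebra $\ad\fg\subset\Mat_n(\rr)$ of $G$, and then $\Ad_gX=gXg^{-1}$. For group elements we write $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Products of commutators}

Define a holomorphic map $\Phi:GL_n(\cc)^{2n}\to GL_n(\cc)$ by
$$\Phi(x_1,\dots,x_{2n})=[x_1,x_2][x_3,x_4]\cdots[x_{2n-1},x_{2n}].$$

\begin{proposition}\label{comm}
If $B$ is a neighborhood of $1$ in $G$, then so is $\Phi(B^{2n})$.
\end{proposition}

\begin{proof}
Since $\fg=[\fg,\fg]$, some brackets $[X_1,Y_1],\dots,[X_n,Y_n]$ form a basis of $\fg$. Put $a_i=\exp(tX_i)$. Fix $t>0$ so small that all $a_i$ lie in $B$ and the vectors
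$$\Ad_{a_i}Y_i-Y_i=t[X_i,Y_i]+O(t^2)$$
form a basis. These vectors are the partial derivatives at $0$ of the map
$$\rr^n\to G,\qquad s\mapsto[a_1,\exp(s_1Y_1)]\cdots[a_n,\exp(s_nY_n)].$$
Hence this map, which sends $0$ to $1$, is a local diffeomorphism at $0$.
\end{proof}

\subsection{Continuous cocycles}

A {\it cocycle} is a map $c:G\to\fg$ satisfying $c(gh)=c(g)+\Ad_gc(h)$.

\begin{proposition}\label{cob}
If a cocycle $c$ is continuous at $1$, then there is a $Z\in\fg$ such that $c(g)=Z-\Ad_gZ$ for all $g\in G$.
\end{proposition}

\begin{proof}
The map $g\mapsto(c(g),g)$ is a homomorphism of Lie groups $G\to\fg\rtimes G$. It is continuous at $1$, hence smooth. Its differential preserves brackets, which says that $dc(1)$ is a derivation of $\fg$. So $dc(1)=\ad_Z$ for some $Z$. The cocycle $c'(g)=c(g)-Z+\Ad_gZ$ has zero differential at $1$. It therefore vanishes on $G_0$, since a homomorphism is determined on $G_0$ by its differential. For $g\in G$ and $h\in G_0$ we now get
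$$\Ad_hc'(g)=c'(hg)=c'(g\cdot g^{-1}hg)=c'(g).$$
Thus $c'(g)$ is central in $\fg$, and so $c'(g)=0$.
\end{proof}

\subsection{Elements of finite order}

\begin{proposition}\label{tors}
Every neighborhood of $1$ in $G$ contains a nontrivial element of finite order.
\end{proposition}

\begin{proof}
Take a Cartan decomposition $\fg=\fk\oplus\fp$. Here $\fk\neq0$, because $[\fp,\fp]\subset\fk$ and $\fg$ is not abelian. The operators $\ad_X$, $X\in\fk$, are skew-symmetric for the associated scalar product. Hence $G$ meets the orthogonal group of this scalar product in a compact Lie group of positive dimension, which contains a circle subgroup.
\end{proof}

\section{Limits of word maps. Proof of Theorem \ref{ss}}

\subsection{The group of limits and the plan of the proof}

Let $\rho:\G\to G$ be dense, and let $\fg_\cc\subset\Mat_n(\cc)$ be the complexification of $\fg$. For $u=(u_1,\dots,u_M)\in\fg_\cc^M$ define a representation $\rho_u:\G\to GL_n(\cc)$ by
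$$\rho_u(\gamma_i)=\exp(u_i)\rho(\gamma_i).$$
Then $\rho_0=\rho$, and $\rho_u(\G)\subset G$ for $u\in\fg^M$. Every $w\in\G$ gives a holomorphic {\it word map} $\hat w(u)=\rho_u(w)$.

\begin{definition}
Let $U\subset\fg_\cc^M$ be an open ball centered at $0$. The holomorphic maps $U\to GL_n(\cc)$ form a metrizable topological group under pointwise multiplication and locally uniform convergence. The {\it group of limits} $\La=\La(U)$ is the closure in it of the subgroup of word maps.
\end{definition}

As $G$ is closed, every $f\in\La$ maps $U\cap\fg^M$ into $G$. We therefore have a homomorphism
$$e:\La\to G,\qquad e(f)=f(0),\qquad\text{with kernel }\La_1=\{f\in\La\mid f(0)=1\},$$
and for each $f\in\La$ a real linear operator
$$A_f:\fg^M\to\fg,\qquad A_fv=(df(0)v)\,f(0)^{-1}.$$
Locally uniform convergence of holomorphic maps implies that of their derivatives. In particular, $A_f$ depends continuously on $f$. The definition of $\rho_u$ and the product rule give
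\begin{equation}\label{leib}
A_{\hat\gamma_i}v=v_i,\qquad A_{fh}=A_f+\Ad_{f(0)}A_h,\qquad A_{f^{-1}}=-\Ad_{f(0)}^{-1}A_f.
\end{equation}
We record two consequences:
\begin{gather}
A_{fhf^{-1}}=\Ad_{f(0)}A_h\quad\text{for }f\in\La,\ h\in\La_1;\label{conj}\\
A_f(\fb^M)\subset\fb\quad\text{for $f\in\La$ and every $\Ad_G$-invariant subspace $\fb\subset\fg$.}\label{inv}
\end{gather}
The first is immediate. The second holds for word maps by induction on the length, and passes to limits.

\begin{lemma}[Main Lemma]\label{lift}
There exist a ball $U$ and a compact set $K\subset\La(U)$ such that $e(K)$ is a neighborhood of $1$ in $G$. For this ball, $e(\La)=G$.
\end{lemma}

In the next two lemmas $U$ is the ball given by Lemma \ref{lift}. For $Z\in\fg$ put
$$\partial Z=\bigl(Z-\Ad_{\rho(\gamma_1)}Z,\ \dots,\ Z-\Ad_{\rho(\gamma_M)}Z\bigr)\in\fg^M.$$

\begin{lemma}\label{kernel}
If $v\in\fg^M$ and $A_hv=0$ for all $h\in\La_1$, then $v=\partial Z$ for some $Z\in\fg$.
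\end{lemma}

\begin{lemma}\label{rank}
There is an $f\in\La_1$ for which $A_f$ is surjective.
\end{lemma}

The three lemmas are proved in Subsections 3.2--3.4.

\begin{proof}[Proof of Theorem \ref{ss} modulo Lemmas \ref{lift}--\ref{rank}]
Take $f$ from Lemma \ref{rank} and words $w_k$ with $\hat w_k\to f$. Restrict these maps to $U\cap\fg^M$. They then take values in $G$ and converge in the $C^1$ sense near $0$. The limit $f$ is a submersion at $0$, with $f(0)=1$.

Let $V\subset U\cap\fg^M$ be any neighborhood of $0$ in $\fg^M$. For large $k$ the set $\hat w_k(V)$ is a neighborhood of $1$ in $G$. Indeed, restrict further to a complement of $\ker A_f$, and choose a chart of $G$ centered at $1$ in which $df(0)=Id$. On a fixed small ball of radius $\varepsilon$ contained in $V$ we have $\|d\hat w_k-Id\|\leq\frac12$ for all large $k$. By the contraction principle, the image of this ball contains the ball of radius $\frac\varepsilon2$ around $\hat w_k(0)$, and $\hat w_k(0)\to1$.

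Fix such a $k$. By Proposition \ref{tors}, there is a $u\in V$ such that $\rho_u(w_k)$ is a nontrivial element of finite order. Since $V$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Covering by contractions. Proof of Main Lemma \ref{lift}}

We use the operator norm on matrices. The map $\Phi$ equals $1$ whenever all its arguments but one equal $1$, so its differential at $(1,\dots,1)$ vanishes. Hence we can fix $r\in(0,1)$ such that, for the compact ball
$$Q=\{x\in\Mat_n(\cc)\mid\|x-1\|\leq r\}\subset GL_n(\cc),$$
we have
\begin{equation}\label{lip}
\|\Phi(x)-\Phi(y)\|\leq\tfrac14\max_i\|x_i-y_i\|\qquad\text{for all }x,y\in Q^{2n}.
\end{equation}
Let $B=\{g\in G\mid\|g-1\|\leq\frac r4\}$, a compact neighborhood of $1$ in $G$.

{\it Step 1: choice of $U$.} By Proposition \ref{comm}, $\Phi(B^{2n})$ contains an open neighborhood $W$ of $1$ in $G$. Given $g\in B$, density provides a $w\in\G$ with $\rho(w)$ so close to $g$ that $g\in\rho(w)W$ and $\|\rho(w)-1\|<\frac r2$. By compactness, there is a finite set $\Omega$ of such words for which
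\begin{equation}\label{cover}
B\subset\bigcup_{w\in\Omega}\rho(w)\,\Phi(B^{2n}).
\end{equation}
As $\Omega$ is finite, we can choose $U$ so small that
\begin{equation}\label{small}
\|\hat w(u)-1\|\leq\tfrac r2,\quad\text{and hence }\|\hat w(u)\|\leq2,\qquad\text{for all }w\in\Omega,\ u\in U.
\end{equation}

{\it Step 2: choice of $K$.} Put
$$K=\{f\in\La(U)\mid f(U)\subset Q\}.$$
This set contains the constant $1$, and it is compact by Montel's theorem. Moreover,
\begin{equation}\label{stable}
\hat w\cdot\Phi(f_1,\dots,f_{2n})\in K\qquad\text{for all }w\in\Omega,\ f_1,\dots,f_{2n}\in K.
\end{equation}
Indeed, this product belongs to the group $\La$, and by (\ref{lip}) and (\ref{small}) it satisfies on $U$
$$\|\hat w\,\Phi(f_1,\dots,f_{2n})-1\|\leq\|\hat w\|\,\|\Phi(f_1,\dots,f_{2n})-1\|+\|\hat w-1\|\leq2\cdot\tfrac r4+\tfrac r2=r.$$

{\it Step 3: $e(K)$ contains $B$.} The set $e(K)$ is compact and nonempty. Let
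$$\delta=\max_{g\in B}\dist(g,e(K)).$$
Take any $g\in B$. By (\ref{cover}), $g=\rho(w)\Phi(x_1,\dots,x_{2n})$ with $w\in\Omega$ and $x_i\in B$. Pick $f_i\in K$ with $\|f_i(0)-x_i\|\leq\delta$. Then $f=\hat w\,\Phi(f_1,\dots,f_{2n})$ lies in $K$ by (\ref{stable}), and
$$\|f(0)-g\|\leq2\cdot\tfrac14\,\delta$$
by (\ref{lip}) and (\ref{small}). Thus $\delta\leq\frac\delta2$. So $\delta=0$, that is, $B\subset e(K)$.

It follows that the subgroup $e(\La)\subset G$ is open, hence closed. It contains the dense subgroup $\rho(\G)$, so it is all of $G$. Lemma \ref{lift} is proved.\qed

\subsection{The common kernel. Proof of Lemma \ref{kernel}}

By (\ref{leib}) and the hypothesis, $A_{fh}v=A_fv$ for all $f\in\La$ and $h\in\La_1$. In other words, $A_fv$ depends only on $f(0)$. Since $e(\La)=G$, the formula
$$c(f(0))=A_fv,\qquad f\in\La,$$
defines a map $c:G\to\fg$, which is a cocycle by (\ref{leib}). The graph of $c|_{e(K)}$ is compact, being the image of $K$ under the continuous map $f\mapsto(f(0),A_fv)$. Therefore $c|_{e(K)}$ is continuous, and so $c$ is continuous at $1$. With $Z$ given by Proposition \ref{cob} we obtain
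$$v_i=A_{\hat\gamma_i}v=c(\rho(\gamma_i))=Z-\Ad_{\rho(\gamma_i)}Z\qquad\text{for all }i.$$
Lemma \ref{kernel} is proved.\qed

\subsection{Maximal rank. Proof of Lemma \ref{rank}}

Choose $f\in\La_1$ for which the rank $k$ of $A_f$ is as large as possible. Let
$$\fa=\operatorname{span}\{A_hv\mid h\in\La_1,\ v\in\ker A_f\}\subset\fg.$$
By (\ref{conj}) and the equality $e(\La)=G$, this subspace is $\Ad_G$-invariant, and hence an ideal. Its orthogonal complement $\fb$ for the Killing form is also $\Ad_G$-invariant, and $\fg=\fa\oplus\fb$ by semisimplicity. We show that $\im A_f$ contains both summands.

\medskip
\noindent{\bf Claim 1.} $\fa\subset\im A_f$.

\begin{proof}
Suppose that $A_hv\notin\im A_f$ for some $h\in\La_1$ and $v\in\ker A_f$. Let $A_fv^1,\dots,A_fv^k$ be a basis of $\im A_f$. For every integer $m\geq1$ we have $f^mh\in\La_1$ and $A_{f^mh}=mA_f+A_h$, by (\ref{leib}). The image of this operator contains the $k+1$ vectors
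$$A_fv^1+\tfrac1mA_hv^1,\quad\dots,\quad A_fv^k+\tfrac1mA_hv^k,\quad A_hv.$$
They are linearly independent for large $m$, because their limits are. This contradicts the maximality of $k$.
\end{proof}

\noindent{\bf Claim 2.} $A_f(\fb^M)=\fb$.

\begin{proof}
Let $v\in\fb^M\cap\ker A_f$. For every $h\in\La_1$ the vector $A_hv$ lies in $\fa$ by definition and in $\fb$ by (\ref{inv}), so it is zero. Lemma \ref{kernel} gives $v=\partial Z$. Since $\partial\fa\subset\fa^M$ and $\partial\fb\subset\fb^M$, we may replace $Z$ by its component in $\fb$. Thus the kernel of $A_f:\fb^M\to\fb$ lies in $\partial\fb$, and has dimension at most $\dim\fb$. Consequently
$$\dim A_f(\fb^M)\geq(M-1)\dim\fb\geq\dim\fb,$$
because $M\geq2$.
\end{proof}

The two claims prove Lemma \ref{rank}. The proof of Theorem \ref{ss} is complete.

\section{Proof of Theorem \ref{main} for an arbitrary Lie group}

Now let $G$ be any Lie group, $\fg$ its Lie algebra, and $\fr$ the solvable radical of $\fg$. The adjoint action induces a homomorphism
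$$p:G\to\Aut(\fg/\fr).$$
Since $\fg/\fr$ is semisimple (or zero), the differential of $p$ is the projection $\fg\to\fg/\fr$. Hence $p$ is an open map, and the identity component $R$ of $\ker p$ is solvable. The normal subgroup
$$S=G_0\cap\ker p$$
is solvable too: $S/R$ is a discrete normal subgroup of the connected group $G_0/R$, so it is central.

\begin{proposition}\label{inj}
Let $F\subset G$ be a nonabelian free subgroup with $F\cap G_0\neq1$. Then $p$ is injective on $F$.
\end{proposition}

\begin{proof}
We first check that
\begin{equation}\label{normal}
[N,N']\neq1\quad\text{for all nontrivial normal subgroups }N,N'\subset F.
\end{equation}
If $[N,N']=1$, then $N$ centralizes a nontrivial element, so $N=\langle a\rangle$ is infinite cyclic. Each element of $F$ conjugates $a$ to $a^{\pm1}$. Hence all squares lie in the cyclic centralizer of $a$. This is absurd, since the squares of two distinct free generators do not commute.

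Suppose that $F\cap\ker p\neq1$. The group $F\cap S$ contains $[F\cap G_0,F\cap\ker p]$, so it is nontrivial by (\ref{normal}). It is also solvable and normal in $F$. The last nontrivial term $N$ of its derived series is then normal in $F$ and satisfies $[N,N]=1$, contrary to (\ref{normal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of the Addendum]
Replacing $G$ by its closed subgroup $\overline{\rho(\G)}$, we may assume that $\rho$ is dense. We still have $\dim G>0$, because $\rho$ is nondiscrete. So there is a $w\in\G$ with $\rho(w)\in G_0\setminus\{1\}$. Let $\mathcal V\subset G^M$ be any open neighborhood of $\rho$ so small that
$$\sigma(w)\in G_0\setminus\{1\}\quad\text{and}\quad[\sigma(\gamma_1),\sigma(\gamma_2)]\neq1\qquad\text{for all }\sigma\in\mathcal V.$$
By Proposition \ref{inj},
\begin{equation}\label{free}
\text{if $\sigma\in\mathcal V$ has free image, then $p(\sigma(\G))$ is a nonabelian free group.}
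\end{equation}
Taking $\sigma=\rho$, we see that $\fg/\fr\neq0$. Thus Theorem \ref{ss} applies to the open subgroup $p(G)\subset\Aut(\fg/\fr)$ and its dense representation $p\circ\rho$.

Since $p$ is open, the representations $p\circ\sigma$ with $\sigma\in\mathcal V$ form a neighborhood of $p\circ\rho$ in $p(G)^M$. By Theorem \ref{ss}, for some $\sigma\in\mathcal V$ the group $p(\sigma(\G))$ has a nontrivial element of finite order. By (\ref{free}), the image of this $\sigma$ is not free. In particular, $\sigma$ is not injective. As $\mathcal V$ is arbitrarily small, the theorem and the addendum are proved.
\end{proof}

\end{document}
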